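\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\op{\operatorname}
\def\A{\mathbf{A}}
\def\P{\mathbf{P}}
\def\M{\mathbf{M}}
\def\E{\mathscr{E}}
\def\G{\mathscr{G}}
\def\K{\mathscr{K}}
\def\L{\mathscr{L}}
\def\N{\mathscr{N}}
\def\O{\mathscr{O}}
\def\sS{\mathscr{S}}
\def\Z{\mathcal{Z}}
\def\m{\mathfrak{m}}
\def\a{\underline{a}}
\def\b{\underline{b}}
\def\c{\underline{c}}
\def\Hom{\op{Hom}}
\def\End{\op{End}}
\def\Ext{\op{Ext}}
\def\Tor{\op{Tor}}
\def\Tot{\op{Tot}}
\def\Bun{\op{Bun}}
\def\coker{\op{coker}}
\def\rank{\op{rank}}
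\def\Betti{\mathcal{B}etti}
\def\VB{\mathcal{VB}}

\begin{document}

\title{Bundles on $\P^n$ with arbitrary lower cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang classified the Betti numbers of bundles on $\P^n$ with vanishing lower cohomologies, and showed that their closed Betti strata form a lattice.
We extend both theorems to all bundles, grouped by the non-split part of their first syzygy.
In each such class, the Betti tables with a given Hilbert function form an explicit product of intervals.
The closed strata are normal and Cohen--Macaulay, and their scheme-theoretic intersections are closed strata.
On $\P^3$, fixing the class means fixing the module $H^1_*$.
We show that it is not enough to fix the cohomology table when $n\ge 3$, nor the lower cohomology modules when $n\ge 4$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the Betti tables of vector bundles $\E$ on $\P^n$, that is, of the modules $H^0_*(\E)$, and their behavior in families. Under the hypothesis
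\begin{equation*}
H^i_*(\E)=0\quad\text{for } 1\le i\le n-2, \tag{$\dagger$}\label{Dagger}
\end{equation*}
Zhang \cite{Zhang} determined all Betti tables. The main theorem of \cite{Zhang} says that, for a fixed Hilbert function, the closures of the Betti strata form a graded lattice, and that any two of them meet in a third. Our aim is to remove (\ref{Dagger}).

The minimal generators of $H^0_*(\E)$ give, for an arbitrary bundle $\E$, an exact sequence
\[
0\to \K\oplus\bigoplus_t\O(-t)^{a_t}\to\bigoplus_t\O(-t)^{b_t}\to\E\to0,
\]
where $\K$ has no summand of the form $\O(t)$. We call $\K$ the \emph{core} of $\E$. The core and the multiplicities $(\a,\b)$ determine the whole Betti table, and (\ref{Dagger}) is the case $\K=0$.

\bigskip

In Section \ref{Resolutions}, we determine the pairs $(\a,\b)$ that occur with any given core (Theorem \ref{Betti}), and we deduce which Hilbert functions occur (Theorem \ref{Hilbert}). The answer involves finitely many numerical invariants of $\K$. The most important is the dimension $d(t)$ of the locus in the total space of $\K$ on which all maps $\K\to\O(-t)$ vanish.

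In Section \ref{Strata}, we fix the core and the Hilbert function, and hence the differences $\delta_t=b_t-a_t$. If there is any bundle with these invariants, then the possible Betti numbers are exactly those with
\[
\max(0,-\delta_t)\ \le\ a_t\ \le\ \max\Big(0,\ \sum_{s<t}\delta_s-d(t)\Big)\quad\text{for all } t
\]
(Theorem \ref{Lattice}). Our main result, Theorem \ref{Main}, states that these bundles form a smooth irreducible locally closed substack of the stack of all bundles, whose closed Betti strata form the dual lattice. The closed stratum of $(\a,\b)$ is normal and Cohen--Macaulay of codimension $\sum a_tb_t$, and the intersection formula holds scheme-theoretically. This adds to \cite{Zhang} even for $\K=0$, since the statements there are topological. Both sections apply to any polarized projective variety of dimension at least two with $H^1_*(\O)=0$.

In Section \ref{Varying}, we ask whether the core can be replaced by a coarser invariant. For $n\ge3$ the lattice property fails if one fixes only the Hilbert function, or even all the numbers $h^i(\E(t))$ (Theorem \ref{NoMeet}). If one fixes the Hilbert function and the modules $H^1_*(\E),\dots,H^{n-2}_*(\E)$, then the main theorem holds for $n\le3$ and fails for every $n\ge4$ (Theorem \ref{NoModules}).

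\bigskip

We now place these results among earlier ones. Bundles of rank $n$ satisfying (\ref{Dagger}) were studied by Bohnhorst and Spindler \cite{BS}. The sequence above is the analogue of the $E$-type resolution of a space curve \cite{Rao,MDP}, and the bundles with a given core are the bundles in one psi-equivalence class \cite{Hartshorne}. Zhang \cite{Biliaison} calls these biliaison classes, and proves a semilattice theorem and a Lazarsfeld--Rao property that compare different Hilbert functions within a class. The same paper proposes to describe moduli spaces by fixing the class and the Hilbert function, and points to \cite{Zhang} for the class of the zero sheaf. Here we describe these pieces for the bundles in every class.

For space curves with a fixed Rao module, the irreducibility of the Betti strata is due to Bolondi, and the cancellation of common free summands by deformation is due to Martin-Deschamps--Perrin and Kleppe; see \cite{Kleppe}. Our determinantal description of the strata follows the one that Iarrobino \cite{Iarrobino}, adapting a method of Boij, gave for ideals of height two. The codimension formula has the same form there. The main new point is to decide exactly which strata are nonempty, which is what the existence of joins requires. Sufficiency in our criterion is a filtered dimension count in the spirit of Chang \cite{Chang}. Necessity rests on an elementary case of the positivity of ample bundles, as in Fulton--Lazarsfeld \cite{FL}.

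\section{Resolutions of bundles with a given core}\label{Resolutions}

The ground field $k$ is algebraically closed, of any characteristic. In the first two sections, $X$ is an integral projective variety of dimension $n\ge2$ with a very ample line bundle $\O(1)$ such that $H^1_*(\O)=0$. Here $H^i_*(\E)=\bigoplus_tH^i(\E(t))$. We put $R=H^0_*(\O)$ and let $\m$ be its homogeneous maximal ideal. The Hilbert function of a bundle $\E$ is $t\mapsto h^0(\E(t))$, and its Betti table consists of the numbers $\beta_{i,t}(\E)=\dim\Tor_i^R(H^0_*(\E),k)_t$.

Unlike \cite{Zhang}, we record degrees by their multiplicities. Thus $\a=(a_t)_{t\in\mathbb Z}$ denotes a finitely supported family of nonnegative integers, and
\[
\L(\a):=\bigoplus_t\O(-t)^{a_t},\qquad a_{\le t}:=\sum_{s\le t}a_s,\qquad a_{<t}:=\sum_{s<t}a_s.
\]
An \emph{embedding} of bundles is a map that is injective on every fiber.

\begin{definition}
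A \emph{core} is a bundle $\K$, possibly zero, with $H^1_*(\K)=0$ and with no summand of the form $\O(t)$. Let $\E$ be a bundle, and let $\L(\b)\to\E$ be given by minimal generators of $H^0_*(\E)$. The kernel has $H^1_*=0$. By the Krull--Schmidt theorem \cite{Atiyah}, it is isomorphic to $\K\oplus\L(\a)$ for a unique $\a$ and a core $\K$ that is unique up to isomorphism. We call $\K$ the \emph{core of $\E$} and $(\a,\b)$ the \emph{Betti numbers} of $\E$.
\end{definition}

We have $\beta_{0,t}(\E)=b_t$, $\beta_{1,t}(\E)=a_t+\beta_{0,t}(\K)$, and $\beta_{i,t}(\E)=\beta_{i-1,t}(\K)$ for $i\ge2$. So for a fixed core, the pair $(\a,\b)$ and the Betti table carry the same information.

On $\P^n$ we have $H^i_*(\E)\cong H^{i+1}_*(\K)$ for $1\le i\le n-2$. By a theorem of Horrocks \cite{Horrocks}, a bundle with $H^i_*=0$ for all $0<i<n$ except possibly $i=p$ is determined, up to line bundle summands, by the graded module $H^p_*$. Hence $\K=0$ iff $\E$ satisfies (\ref{Dagger}). Likewise, two bundles on $\P^3$ have the same core iff their modules $H^1_*$ are isomorphic.

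\bigskip

We fix a core $\K$ until the end of Section \ref{Strata}. For a map $\varphi:\K\oplus\L(\a)\to\L(\b)$, let $\varphi_t$ be the $b_t\times a_t$ matrix of scalars given by the component $\O(-t)^{a_t}\to\O(-t)^{b_t}$. We call $\varphi$ \emph{minimal} if all $\varphi_t$ are zero. The embedding defined by the minimal generators of a bundle is minimal.

\begin{lemma}\label{Cancel}
Let $\varphi:\K\oplus\L(\a)\to\L(\b)$ be an embedding, and put $c_t=\rank\varphi_t$. Then $\E=\coker\varphi$ is a bundle with core $\K$ and Betti numbers $(\a-\c,\b-\c)$.
\end{lemma}
\begin{proof}
Choose bases in which each $\varphi_t$ is the direct sum of an identity matrix and a zero matrix. The corresponding block $\L(\c)\to\L(\c)$ of $\varphi$ is unitriangular, hence invertible. Row and column operations split off this block and leave a minimal embedding with the same cokernel. So we may assume that $\varphi$ is minimal.

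Since $H^1_*(\K\oplus\L(\a))=0$, the map $H^0_*(\L(\b))\to H^0_*(\E)$ is onto. Every composite
\[
\O(-t)\to\K\oplus\L(\a)\xrightarrow{\varphi}\L(\b)\to\O(-t)
\]
is zero. Indeed, the part through $\L(\a)$ vanishes by minimality, and the part through $\K$ vanishes because $\O(-t)$ is not a summand of $\K$. Thus the generators are minimal.
\end{proof}

\subsection{Betti numbers}

This subsection determines the pairs $(\a,\b)$ that are \emph{admissible}, meaning that they are the Betti numbers of a bundle with core $\K$. By Lemma \ref{Cancel}, these are the pairs for which there is a minimal embedding $\K\oplus\L(\a)\to\L(\b)$.

We write $\Tot(\sS)$ for the total space of a bundle $\sS$. A \emph{cone} is a subset of $\Tot(\sS)$ stable under multiplication by nonzero scalars. Irreducible components and closures of cones are cones. Projective spaces and projective bundles parametrize lines.

\begin{definition}
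Let $W_t:=\Hom(\K,\O(-t))$, and put
\[
Y_t:=\{v\in\Tot(\K)\mid f(v)=0\text{ for all }f\in W_t\},\qquad d(t):=\dim Y_t.
\]
Let $\Z_t$ be the set of irreducible components of $Y_{t+1}\setminus Y_t$. For $Z\in\Z_t$, evaluation of the elements of $W_t$ defines a morphism $\epsilon_Z:Z\to\P(W_t^*)$. We put
\[
e(Z):=1+\dim\epsilon_Z(Z).
\]
\end{definition}

Multiplication by linear forms shows that $Y_t\subseteq Y_{t+1}$. The closed cone $Y_t$ is the zero section for $t\ll0$, and it is all of $\Tot(\K)$ for $t\gg0$. In particular, only finitely many $\Z_t$ are nonempty.

\begin{theorem}\label{Betti}
The pair $(\a,\b)$ is admissible iff the following hold for every integer $t$.
\begin{itemize}
\item[(A1)] If $a_t>0$, then $b_{<t}-a_{\le t}\ge d(t)$.
\item[(A2)] For each $Z\in\Z_t$, either $b_t\ge e(Z)$ or $b_{\le t}-a_{\le t}\ge\dim Z$.
\end{itemize}
When they hold, a general minimal map $\K\oplus\L(\a)\to\L(\b)$ is an embedding.
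\end{theorem}

For $\K=0$ we have $d(t)=n$ and (A2) is vacuous, so we recover the classification in \cite{Zhang}. The necessity of both conditions comes from one lemma.

\begin{lemma}\label{Positivity}
Let $\sS$ be a bundle, $C\subseteq\Tot(\sS)$ an irreducible closed cone, and $\tau:\sS\to\O(-t)$ a map that does not vanish identically on $C$. Let $\sigma_j:\sS\to\O(-t_j)$, for $1\le j\le m$, be maps with $t_j<t$. If the $\sigma_j$ have no common zero on $C$ outside the zero section, then $m\ge\dim C$.
\end{lemma}
\begin{proof}
The cone $C$ defines a closed subvariety $\P(C)\subseteq\P(\sS)$ of dimension $\dim C-1$. The maps $\tau,\sigma_1,\dots,\sigma_m$ define a morphism over $X$
\[
\P(C)\to\P\Big(\O(-t)\oplus\bigoplus_j\O(-t_j)\Big).
\]
Over each point of $X$ this is a linear projection whose center misses $\P(C)$, so the morphism is finite. The open subset of the target where the first coordinate is nonzero is the total space of $\N:=\bigoplus_j\O(t-t_j)$. Intersecting the image with this open set, we obtain a nonempty closed subvariety $\Gamma\subseteq\Tot(\N)$ of dimension $\dim C-1$ that misses the zero section.

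Embed $X$ in $\P^N$ by $\O(1)$. Consider the weighted projective space
\[
\op{Proj}k[x_0,\dots,x_N,y_1,\dots,y_m],\qquad\deg x_i=1,\quad\deg y_j=t-t_j>0,
\]
and its open subset $U$ where some $x_i$ is nonzero. Then $\Tot(\N)$, and hence $\Gamma$, is closed in $U$. If $\dim\Gamma\ge m$, then the closure of $\Gamma$ meets the locus $y_1=\dots=y_m=0$. That locus lies in $U$, so $\Gamma$ itself meets it, which is a contradiction. Therefore $\dim C-1<m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Betti}]
Put $\sS=\K\oplus\L(\a)$, and let $A_t$ be the total space of $\bigoplus_{s\le t}\O(-s)^{a_s}$. For $Y\subseteq\Tot(\K)$, we write $Y\oplus A_t$ for $Y\times_XA_t\subseteq\Tot(\sS)$. This is a vector bundle of rank $a_{\le t}$ over $Y$.

A \emph{row of degree $t$} is a map $\sS\to\O(-t)$ that vanishes on $A_t$. A minimal map $\sS\to\L(\b)$ consists of $b_t$ arbitrary rows of degree $t$, for each $t$. The common zero locus of all rows of degree $t$ is $Y_t\oplus A_t$.

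($\Longleftarrow$): Consider the chain of closed cones
\[
\cdots\subseteq Y_t\oplus A_{t-1}\subseteq Y_t\oplus A_t\subseteq Y_{t+1}\oplus A_t\subseteq\cdots.
\]
It shows that the nonzero vectors of $\sS$ are covered by the finitely many locally closed cones
\[
P_t:=(Y_t\oplus A_t)\setminus(Y_t\oplus A_{t-1})\quad(a_t>0),\qquad Z\oplus A_t\quad(Z\in\Z_t).
\]
It suffices to show that a general minimal map has no zero on each of them.

Let $P$ be one of these cones. Suppose that $m\ge\dim P$ of our rows are chosen from spaces of rows without base points on $P$. Their vanishing at a given point of $P$ imposes $m$ independent linear conditions. By a dimension count on the incidence variety, the common zero locus on $P$ of a general choice of these rows is finite. It is also a cone of nonzero vectors, so it is empty.

The rows of each degree $<t$ have no base points on $P_t$, and $\dim P_t=d(t)+a_{\le t}$. So (A1) takes care of $P_t$. The rows of each degree $\le t$ have no base points on $Z\oplus A_t$, which has dimension $\dim Z+a_{\le t}$. So the second alternative of (A2) takes care of $Z\oplus A_t$. Under the first alternative, $b_t$ general hyperplanes of $\P(W_t^*)$ have no common point on $\epsilon_Z(Z)$. The rows of degree $t$ alone then have no common zero on $Z\oplus A_t$.

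($\Longrightarrow$): Being an embedding is an open condition, so a general minimal map $\varphi$ is an embedding.

Suppose $a_t>0$. Let $Y$ be a component of $Y_t$ of dimension $d(t)$, and put $C=Y\oplus A_t$. The rows of $\varphi$ of degree $\ge t$ vanish on $C$. So the $b_{<t}$ remaining rows have no common zero on $C$ outside the zero section. We apply Lemma \ref{Positivity}, taking for $\tau$ the projection onto a summand $\O(-t)$ of $\L(\a)$. It gives $b_{<t}\ge d(t)+a_{\le t}$, which is (A1).

Now let $Z\in\Z_t$ with $b_t<e(Z)$. The constructible set $\epsilon_Z(Z)$ has dimension at least $b_t$, so it meets the intersection of $b_t$ general hyperplanes. Hence the rows of $\varphi$ of degree $t$ have a common zero on $Z$. Let $Z'$ be a component of their zero locus on $Z$, so that $\dim Z'\ge\dim Z-b_t$, and put $C=\overline{Z'}\oplus A_t$. The rows of $\varphi$ of degree $t$ vanish on $C$ by construction, and those of degree $>t$ vanish because $\overline{Z'}\subseteq Y_{t+1}$. Since $Z'$ is disjoint from $Y_t$, some $\tau\in W_t$ does not vanish identically on $C$. Lemma \ref{Positivity} gives $b_{<t}\ge\dim Z-b_t+a_{\le t}$. This proves (A2).
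\end{proof}

The first alternative in (A2) has no counterpart under (\ref{Dagger}). It accounts for some classical bundles of rank less than $n$.

\begin{example}
Let $X=\P^n$, $V=R_1$ and $\K=\Omega^p(p)\subseteq\wedge^pV\otimes\O$, with $2\le p\le n-1$. Then $Y_0$ is the zero section and $Y_1=\Tot(\K)$. There is a single $Z$, and $\epsilon_Z(Z)\subseteq\P(\wedge^pV)$ consists of the $p$-vectors that lie in $\wedge^p$ of a hyperplane of $V$.

For $p=n-1$ this is a Grassmannian of dimension $2n-2$. So $\K$ embeds in $\O^{2n-1}$, and the cokernel is Tango's bundle of rank $n-1$ \cite{Tango}. For $p=2$ and $n$ odd it is the Pfaffian hypersurface, and we obtain the null correlation bundles up to twist.
\end{example}

The admissible pairs are not determined by the Betti table of $\K$.

\begin{example}
For $p\in\P^3$, take three linear forms that cut out $p$ and a quadric that does not vanish at $p$. They define a surjection $\mathscr P=\O(-1)^3\oplus\O(-2)\to\O$, with kernel $\mathscr W$. The Koszul complex shows that
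\[
\K_p:=\wedge^2\mathscr W\subseteq\wedge^2\mathscr P=\O(-2)^3\oplus\O(-3)^3
\]
is a core, and that the six projections generate $H^0_*(\K_p^\vee)$. So $Y_2$ is the zero section and $Y_4=\Tot(\K_p)$. The fiber of $Y_3$ over $x$ is $\wedge^2$ of the intersection of the fibers of $\mathscr W$ and $\O(-1)^3$. It has dimension $1$ for $x\ne p$ and dimension $3$ for $x=p$.

For $\K=\K_p\oplus\K_q$ we therefore have $d(3)=5$ if $p\ne q$, and $d(3)=6$ if $p=q$. By Theorem \ref{Betti}, there is a minimal embedding $\K\oplus\O(-3)\to\O(-2)^6\oplus\O(-3)^4$ iff $p\ne q$.
\end{example}

\subsection{Hilbert functions}

Here we show that, in the presence of (A1), condition (A2) depends only on the Hilbert function.

A bundle with core $\K$ and Betti numbers $(\a,\b)$ has Hilbert function
\begin{equation}\label{Delta}
H(j)=\sum_t\delta_t\,h^0(\O(j-t))-h^0(\K(j)),
\end{equation}
where $\delta=\b-\a$. Conversely $H$ determines $\delta$, since the Hilbert series of $R$ is an invertible power series.

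\begin{theorem}\label{Hilbert}
Let $\delta=(\delta_t)$ be a finitely supported family of integers. The function \eqref{Delta} is the Hilbert function of a bundle with core $\K$ iff the following hold for every $t$.
\begin{itemize}
\item[(H1)] If $\delta_t<0$, then $\delta_{\le t}\ge d(t)$.
\item[(H2)] For each $Z\in\Z_t$, either $\delta_t\ge e(Z)$ or $\delta_{\le t}\ge\dim Z$.
\end{itemize}
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{Inequality}
Every $Z\in\Z_t$ satisfies $\dim Z\le d(t)+e(Z)$.
\end{lemma}
\begin{proof}
Let $C$ be the closure in $\Tot(\K)$ of a component of a nonempty fiber of $\epsilon_Z$. It is a closed cone of dimension at least $\dim Z-e(Z)+1$, on which a hyperplane of $W_t$ vanishes. Choose $f\in W_t$ outside this hyperplane. The zero locus of $f$ on $C$ lies in $Y_t$. It is nonempty because $C$ meets the zero section. Hence $d(t)\ge\dim C-1$.
\end{proof}

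\begin{lemma}\label{Separate}
A pair $(\a,\b)$ with $\b-\a=\delta$ is admissible iff $\delta$ satisfies \textup{(H2)} and
\begin{equation}\label{Upper}
a_t\le\max(0,\delta_{<t}-d(t))\quad\text{for all }t.
\end{equation}
\end{lemma}
\begin{proof}
Since $b_{<t}-a_{\le t}=\delta_{<t}-a_t$, condition (A1) is the same as \eqref{Upper}. Since $b_t\ge\delta_t$, condition (H2) implies (A2).

Conversely, assume (A1) and (A2), and let $Z\in\Z_t$. The second alternatives in (A2) and (H2) agree, so we may assume $b_t\ge e(Z)$. If $a_t=0$, then $\delta_t=b_t\ge e(Z)$. If $a_t>0$, then (A1) and Lemma \ref{Inequality} give
\[
\delta_{\le t}=(b_{<t}-a_{\le t})+b_t\ge d(t)+e(Z)\ge\dim Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hilbert}]
The smallest $\a$ for which $\a$ and $\a+\delta$ are nonnegative is given by $a_t=\max(0,-\delta_t)$. It satisfies \eqref{Upper} iff (H1) holds. Now apply Lemma \ref{Separate}.
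\end{proof}

\section{The stratification for a given core}\label{Strata}

Let $\VB(\K,H)$ be the set of isomorphism classes of bundles with core $\K$ and Hilbert function $H$. Every bundle on $X$ belongs to exactly one such set. Throughout this section $\VB(\K,H)$ is nonempty, and $\delta$ is defined by \eqref{Delta}.

\subsection{The lattice of Betti numbers}

We first describe the set $\Betti(\K,H)$ of Betti numbers of bundles in $\VB(\K,H)$. We write $(\a,\b)\preceq(\a',\b')$ if $a_t\le a'_t$ for all $t$. As $\b-\a$ is fixed, this is the order by cancellation of common terms used in \cite{Zhang}.

\begin{theorem}\label{Lattice}
The set $\Betti(\K,H)$ consists of the pairs $(\a,\a+\delta)$, with $\a$ finitely supported, such that
\[
\max(0,-\delta_t)\le a_t\le\max(0,\delta_{<t}-d(t))\quad\text{for all }t.
\]
It is a distributive lattice, graded by $\sum_t\min(a_t,b_t)$, whose meet and join are the termwise minimum and maximum. It is finite iff the bundles in $\VB(\K,H)$ have rank at most $n$.
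\end{theorem}
\begin{proof}
Condition (H2) holds because $\VB(\K,H)$ is nonempty, so the description follows from Lemma \ref{Separate}. The bounds on each $a_t$ depend only on $\K$ and $H$, which gives the lattice structure. The upper bound is $0$ for $t\ll0$. For $t\gg0$ we have $\delta_{<t}=r+\rank\K$ and $d(t)=n+\rank\K$, where $r$ is the rank of the bundles. The upper bound is then $\max(0,r-n)$, and the lower bound is $0$.
\end{proof}

\subsection{The closed strata}

We now turn to the geometry of $\VB(\K,H)$. Let $\Bun$ be the stack of vector bundles on $X$. It is algebraic and locally of finite type over $k$ \cite[4.6.2.1]{LMB}. We describe its locally closed subsets by their $k$-points and give them the reduced structure. For $(\a,\b)\in\Betti(\K,H)$, let $\VB(\a,\b)\subseteq\VB(\K,H)$ be the locus of bundles with these Betti numbers, and let $\overline{\VB}(\a,\b)$ be its closure in $\VB(\K,H)$.

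\begin{theorem}\label{Main}
The set $\VB(\K,H)$ is a smooth irreducible locally closed substack of $\Bun$, and the following hold.
\begin{enumerate}
\item The closed stratum $\overline{\VB}(\a,\b)$ is the union of the strata $\VB(\a',\b')$ with $(\a,\b)\preceq(\a',\b')$. So the closed strata form a graded distributive lattice dual to $\Betti(\K,H)$.
\item If $(\a'',\b'')$ is the join of $(\a,\b)$ and $(\a',\b')$, then scheme-theoretically
\[
\overline{\VB}(\a,\b)\cap\overline{\VB}(\a',\b')=\overline{\VB}(\a'',\b'').
\]
\item The closed stratum $\overline{\VB}(\a,\b)$ is irreducible, normal and Cohen--Macaulay, of codimension $\sum_ta_tb_t$ in $\VB(\K,H)$. A point of it with Betti numbers $(\a',\b')$ is singular iff $a'_t>a_t$ for some $t$ with $a_tb_t\ne0$.
\end{enumerate}
\end{theorem}

We prove the theorem on spaces of matrices. Let $\M(\a,\b)$ be the open subset of the vector space $\Hom(\K\oplus\L(\a),\L(\b))$ consisting of all embeddings, minimal or not.

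\begin{lemma}\label{Chart}
The set $\VB(\K,H)$ is locally closed in $\Bun$. For $(\a,\b)\in\Betti(\K,H)$, the morphism
\[
\pi:\M(\a,\b)\to\VB(\K,H),\qquad\varphi\mapsto\coker\varphi
\]
is smooth. Its image is the locus of bundles with Betti numbers $\preceq(\a,\b)$.
\end{lemma}
\begin{proof}
Let $T\to\Bun$ be a smooth morphism from a scheme of finite type, given by a family of bundles $(\E_p)_{p\in T}$. Put $\sS=\K\oplus\L(\a)$. We will use the following fact twice. If $h^0$ is constant in a family of bundles over a reduced base, then the spaces $H^0$ form a vector bundle, compatibly with base change \cite[\S5]{Mumford}.

Uniformly in $p$, the number $h^0(\E_p(t))$ is zero for $t\ll0$ and equals $\chi(\E_p(t))$ for $t\gg0$. By semicontinuity, the locus $T_H$ where $\E_p$ has Hilbert function $H$ is locally closed. The spaces $\Hom(\L(\b),\E_p)$ form a vector bundle over the reduced scheme $T_H$. Let $Q$ be the subset of maps that are onto on $H^0_*$. It is open: once a map is onto as a map of sheaves, Serre vanishing for the family of kernels leaves only finitely many degrees to check. So $Q\to T_H$ is smooth. Its image $T_1$ is the open set where $\beta_{0,t}(\E_p)\le b_t$ for all $t$.

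Let $T_2\subseteq T_1$ be the set of points where $\E_p$ has core $\K$. Thus $p\in T_2$ iff $\E_p$ lies in $\VB(\K,H)$ and has Betti numbers $\preceq(\a,\b)$. For $q\in Q$ over $p$, let $\N_q$ be the kernel of $\L(\b)\to\E_p$. If $\E_p$ has core $\K'$ and Betti numbers $(\a',\b')$, then
\[
\N_q\cong\K'\oplus\L(\a'+\b-\b').
\]
When $\K'\cong\K$ we have $\b'-\a'=\b-\a$. It follows that $\N_q\cong\sS$ iff $p\in T_2$.

Let $Q_1\subseteq Q$ be the reduced locally closed subscheme where $\dim\Hom(\sS,\N_q)=\dim\End(\sS)$. The spaces $\Hom(\sS,\N_q)$ form a vector bundle over $Q_1$, in which the isomorphisms form an open subset $I$. The image $Q_2$ of $I$ is open in $Q_1$, and by the previous paragraph it is the preimage of $T_2$ in $Q$. Since $Q\to T_1$ is open and surjective, $T_2$ is locally closed. Every point of $T$ that maps into $\VB(\K,H)$ lies in $T_1$ for some choice of $(\a,\b)$. This proves the first assertion.

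Give $T_2$ the reduced structure. It is then an open subscheme of $T\times_{\Bun}\VB(\K,H)$, which contains every point lying over the image of $\pi$ by Lemma \ref{Cancel}. Since $Q\to T_H$ is smooth, we have $Q_2=Q\times_{T_H}T_2$ as schemes. Hence $I\to Q_2\to T_2$ is smooth and surjective. By construction, and because $H^1_*(\sS)=0$, the $T_2$-scheme $I$ represents the functor of exact sequences $0\to\sS\to\L(\b)\to\E\to0$. That is, $I=T_2\times_{\Bun}\M(\a,\b)$. As $T$ was arbitrary, $\pi$ is smooth with the stated image.
\end{proof}

In particular $\pi$ is open. So for $\K=0$, our topology agrees with the quotient topology of \cite{Zhang}.

We also recall some facts from \cite{BV}. Let $0\le\rho\le\min(p,q)$. The $(\rho+1)$-minors of a generic $p\times q$ matrix generate a prime ideal. They define a normal Cohen--Macaulay variety of codimension $(p-\rho)(q-\rho)$. If the codimension is positive, then the singular locus consists of the matrices of rank less than $\rho$.

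\begin{proof}[Proof of Theorem \ref{Main}]
By Theorem \ref{Lattice}, any finite subset of $\Betti(\K,H)$ has an upper bound. By Lemma \ref{Chart}, the images of the smooth irreducible varieties $\M(\a,\b)$ therefore form a directed open cover of $\VB(\K,H)$. So this stack is smooth and irreducible. Moreover, it suffices to check the other assertions on the charts $\M=\M(\a^+,\b^+)$ for which $(\a^+,\b^+)$ lies above the pairs in question. Pullback to such a chart preserves closures, reduced structures and codimension. It also detects smoothness, normality and the Cohen--Macaulay property.

The entries of the matrices $\varphi_t$, for all $t$ together, are part of a system of linear coordinates on the vector space containing $\M$. By Lemma \ref{Cancel}, the preimage of $\VB(\a,\b)$ is the set
\[
\{\varphi\in\M\mid\rank\varphi_t=a^+_t-a_t\text{ for all }t\},
\]
which is nonempty by Lemma \ref{Chart}. It is open in the subscheme $D(\a)\subseteq\M$ defined by the $(a^+_t-a_t+1)$-minors of $\varphi_t$ for all $t$. Now $D(\a)$ is open in the product of an affine space and finitely many generic determinantal varieties. So it is integral, and it is the preimage of $\overline{\VB}(\a,\b)$. Together with Lemma \ref{Cancel}, this proves (1).

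We have $a_t^+-a_t=b_t^+-b_t$, so the factor with index $t$ has codimension $a_tb_t$. Assertion (3) now follows from the facts recalled above.

Finally, the ideals of minors of a single matrix are nested. Hence the sum of the ideals of $D(\a)$ and $D(\a')$ is the ideal of $D(\max(\a,\a'))$. By Theorem \ref{Lattice}, this is (2).
\end{proof}

\begin{corollary}\label{Three}
Theorems \ref{Lattice} and \ref{Main} apply to the set of all bundles on $\P^3$ with a given Hilbert function and a given module $H^1_*$, whenever this set is nonempty.
\end{corollary}

Suppose that $X$ is smooth. The stable bundles form an open substack of $\Bun$, which is a $\mathbf G_m$-gerbe over their coarse moduli space \cite{Maruyama}. So the stable members of $\VB(\K,H)$, if there are any, form a smooth irreducible unirational locally closed subvariety of that moduli space. Their Betti numbers form a downward closed subset of $\Betti(\K,H)$. The descriptions of closures, intersections and singularities restrict to this subvariety, where some strata may become empty. We do not determine which strata contain stable bundles, nor whether these are closed under joins.

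\section{Varying the core}\label{Varying}

In this section $X=\P^n$, $R=k[x_0,\dots,x_n]$ and $V=R_1$. We show that the core cannot be replaced by cohomological invariants, beyond what Corollary \ref{Three} gives.

Any set of bundles with a common Hilbert function inherits a topology from $\Bun$. Its \emph{strata} are the loci where the Betti table is constant, and its \emph{closed strata} are their closures. We order Betti tables entrywise. On such a set each $\beta_{i,t}$ is upper semicontinuous, since it is computed by a Koszul complex whose terms form vector bundles over the schemes $T_H$ above.

\subsection{Fixed cohomology table}

We first show that meets need not exist. For Artinian algebras, incomparable minimal Betti tables were found by Charalambous and Evans \cite{CE}. The following is an analogue for bundles.

\begin{theorem}\label{NoMeet}
For every $n\ge3$ there are bundles $\E_1,\E_2$ on $\P^n$, with $h^i(\E_1(t))=h^i(\E_2(t))$ for all $i$ and $t$, such that no bundle with the same Hilbert function has a Betti table below both of theirs. Hence neither the Betti tables nor the closed strata form a lattice, whether one fixes the Hilbert function or the whole cohomology table.
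\end{theorem}
\begin{proof}
A graded module $M$ of finite length has the standard free resolution $R\otimes_k\wedge^\bullet V\otimes_kM$, which is the Koszul complex of the operators $x_i\otimes1-1\otimes x_i$ on $R\otimes_kM$. Let $\E_M$ be the sheaf associated to the kernel of $R\otimes V\otimes M\to R\otimes M$. It is a bundle with $H^1_*(\E_M)=M$ and no other intermediate cohomology. Its cohomology table depends only on the Hilbert function of $M$.

The module $H^0_*(\E_M)$ is a second syzygy of $M$. Since $n-2\ge1$, the last map $F_{n-1}\to F_{n-2}$ of its minimal resolution is dual to the minimal presentation of
\[
M^*:=\Ext^{n+1}_R(M,R)\cong\Hom_k(M,k)(n+1).
\]

Let $C$ be the module with generators $u,u'$ of degree $0$ and the linear relations
\[
x_0u=0,\qquad x_iu=x_{i-1}u'\ \ (1\le i\le3),\qquad x_3u'=0,\qquad x_ju=x_ju'=0\ \ (j>3).
\]
Then $C_1$ has basis $x_1u,x_2u,x_3u$. For $1\le i\le3$, we have $x_ix_3u=0$ and $x_ix_ju=x_{i-1}x_{j+1}u$ for $j<3$. Iterating shows that $C_2=0$. Define $M_1$ and $M_2$ by
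\[
M_1^*=R/\big((x_0,x_1)^3+(x_2,\dots,x_n)\big),\qquad M_2^*=k\oplus C(-1),
\]
and put $\E_i=\E_{M_i}$. Both $M_i^*$ have dimensions $1,2,3$ in degrees $0,1,2$, so $\E_1$ and $\E_2$ have the same cohomology table. The module $M_1^*$ has one generator, $n-1$ minimal relations of degree $1$, and four of degree $3$. The module $M_2^*$ has no minimal relations of degree $3$.

Suppose that $\E$ is a bundle whose Betti table lies below those of $\E_1$ and $\E_2$. Let $F_\bullet$ be the minimal resolution of $H^0_*(\E)$. Then $F_{n-1}^\vee$ is a summand of $R$, and $F_{n-2}^\vee$ is a summand of $R(-1)^{n-1}$. The cokernel of $F_{n-2}^\vee\to F_{n-1}^\vee$ is $\Ext^{n-1}_R(H^0_*(\E),R)$, which has finite length because $\E$ is locally free. A quotient of $R$ by $n-1$ linear forms does not have finite length, so $F_{n-1}=0$.

The top degree of $M_1$ is $-n-1$, where it has dimension one. The standard resolution then shows that $\beta_{n-1,0}(\E_1)=1$ and that $\beta_{i,0}(\E_1)=0$ for $i\ne n-1$. Hence $\beta_{i,0}(\E)=0$ for all $i$. Since $\sum_i(-1)^i\beta_{i,0}$ is determined by the Hilbert function, $\E$ and $\E_1$ have different Hilbert functions.

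By semicontinuity, it also follows that no closed stratum contains both $\E_1$ and $\E_2$.
\end{proof}

\subsection{Fixed lower cohomology modules}

The most direct way to generalize (\ref{Dagger}) is to prescribe the modules $H^1_*,\dots,H^{n-2}_*$. For $n\le3$ this fixes the core. We show that in every higher dimension the intersection property fails.

\begin{theorem}\label{NoModules}
Let $n\ge4$. There is a function $H$ with the following property. In the space of bundles on $\P^n$ with Hilbert function $H$ and with
\begin{equation}\label{Modules}
H^1_*\cong k(2),\qquad H^2_*\cong k(4),\qquad H^i_*=0\quad(3\le i\le n-2),
\end{equation}
there are two closed strata whose intersection is nonempty and is neither a closed stratum nor a union of strata.
\end{theorem}

Let $\partial$ be the Koszul differential on $\wedge^\bullet V\otimes R$. We now regard $V$ as an ungraded vector space and write all twists explicitly. For $\omega\in\wedge^2V^*$, the contraction $\iota_\omega$ commutes with $\partial$. Let $r_j(\omega)$ be the rank of $\iota_\omega:\wedge^jV\to\wedge^{j-2}V$. Note that $r_4(\omega)$ and $r_{n+1}(\omega)$ are each nonzero iff $\omega\ne0$. Viewing $\Omega^2(4)$ inside $\wedge^2V\otimes\O(2)$, we define
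\[
\G_\omega:=\ker\Big(\Omega^2(4)\oplus\big(V\otimes\O(1)\big)\xrightarrow{(\iota_\omega,\partial)}\O(2)\Big).
\]
On $H^0_*$ this map has image $\m(2)$. So the bundles $\G_\omega$ satisfy \eqref{Modules}, have $H^{n-1}_*=0$, and share one Hilbert function $H$. We have $\G_0=\Omega^2(4)\oplus\Omega^1(2)$, and $\G_{s\omega}\cong\G_\omega$ for $s\ne0$.

\begin{lemma}\label{Ranks}
Let $\E$ be a bundle that satisfies \eqref{Modules} and has $H^{n-1}_*(\E)=0$. Then there is $\omega\in\wedge^2V^*$ such that
\[
\beta_{i,i-1}(\E)=\binom{n+1}{i+3}-r_{i+3}(\omega)\quad\text{for all }i\ge1.
\]
For $\E=\G_\omega$ we may take $\omega$ itself.
\end{lemma}
\begin{proof}
A generator of $H^1(\E(-2))$ defines an extension $0\to\E\to\E'\to\O(2)\to0$. The only intermediate cohomology of $\E'$ is $H^2_*(\E')=k(4)$. By the theorem of Horrocks, $\E'$ is the direct sum of $\Omega^2(4)$ and line bundles. The component $\Omega^2(4)\to\O(2)$ is $\iota_\omega$ for some $\omega$, because $\Hom(\Omega^2(2),\O)=\wedge^2V^*$. For $\E=\G_\omega$ we use the defining sequence. In either case we obtain an exact sequence
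\[
0\to H^0_*(\E)\to H^0_*(\E')\to\m(2)\to0.
\]
The minimal resolutions of $H^0_*(\Omega^2(4))$ and $\m(2)$ are truncated Koszul complexes, with $i$-th terms $\wedge^{i+3}V\otimes R(1-i)$ and $\wedge^{i+1}V\otimes R(1-i)$. The map between the two modules lifts to $\iota_\omega$. Since $\Tor_{i+1}(\m(2),k)$ vanishes in degree $i-1$, the long exact sequence identifies $\Tor_i(H^0_*(\E),k)_{i-1}$ with the kernel of $\iota_\omega$ on $\wedge^{i+3}V$, for $i\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NoModules}]
Choose $\omega\ne0$ with $r_4(\omega)$ as small as possible, and choose $v\in\wedge^4V$ with $\iota_\omega v\ne0$. The bundle $\Omega^2(4)$ is globally generated of rank $\binom n2>n$, so it has a nowhere vanishing section. Write this section as $\partial u$ with $u\in\wedge^3V\otimes R_1$. For $s\in k$ put
\[
\sigma_s:=(\partial u,\ -s\,\iota_\omega u-\iota_\omega\partial v)\in H^0(\G_{s\omega}),\qquad\E_s:=(\G_{s\omega}/\O\sigma_s)\oplus\O.
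\]
Each $\sigma_s$ vanishes nowhere. So the $\E_s$ form a family of bundles over $\A^1$ that have Hilbert function $H$ and satisfy \eqref{Modules}. We read off their Betti tables from the exact sequence
\[
0\to R\xrightarrow{\sigma_s}H^0_*(\G_{s\omega})\to H^0_*(\G_{s\omega}/\O\sigma_s)\to0.
\]

For $s\ne0$, the section $\sigma_s$ is the image of $u+s^{-1}\partial v$ under the $R$-linear map
\[
\wedge^3V\otimes R(1)\to H^0_*(\G_{s\omega}),\qquad w\mapsto(\partial w,-s\,\iota_\omega w).
\]
Hence $\sigma_s\in\m H^0_*(\G_{s\omega})$. The Betti table of $\E_s$ is therefore that of $\G_\omega$, with $\beta_{0,0}$ and $\beta_{1,0}$ increased by one. Let $\Sigma'$ be the stratum of this table.

For $s=0$, the second component of $\sigma_0$ is $-\partial\iota_\omega v$. This is a nonzero element of lowest degree in $H^0_*(\Omega^1(2))$, so $\sigma_0$ is a minimal generator of $H^0_*(\G_0)$. It follows that $\E_0$ and $\G_0$ have the same Betti table. Let $\Sigma''$ be their stratum.

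We claim that no member $\E$ of $\Sigma'$ has $H^{n-1}_*(\E)=0$. Otherwise, let $\omega'$ be the form that Lemma \ref{Ranks} attaches to $\E$. Since $n-2\ge2$, we have $\beta_{n-2,n-3}(\E)=\beta_{n-2,n-3}(\G_\omega)=0$, so $\omega'\ne0$. On the other hand, $\beta_{1,0}(\E)=\beta_{1,0}(\G_\omega)+1$ gives $r_4(\omega')=r_4(\omega)-1$. This contradicts the choice of $\omega$.

The condition $H^{n-1}_*=0$ is open and holds for $\G_0$. So $\overline{\Sigma'}\cap\overline{\Sigma''}$ contains $\E_0$ but not $\G_0$, and it is not a union of strata. Suppose that it is the closure of a stratum $\Sigma$. Then $\E_0\in\overline\Sigma$ and $\Sigma\subseteq\overline{\Sigma''}$, so semicontinuity forces $\Sigma=\Sigma''$. But then the intersection contains $\G_0$, which is a contradiction.
\end{proof}

\end{document}
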